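\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Iplac}{I^P_{\mathrm{plac}}}
\newcommand{\threeone}{\ensuremath{(\mathbf{3}+\mathbf{1})}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\ver}{Vert}
\DeclareMathOperator{\SSYT}{SSYT}
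\DeclareMathOperator{\colword}{colword}

\title[Schur positivity of $P$-Knuth equivalence graphs]{A short proof of Schur positivity for $P$-Knuth equivalence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak-Eriksson-Pylyavskyy-Siegl \cite{BEPS} showed that, for a \threeone-free poset $P$, every $P$-Knuth equivalence graph has a Schur positive generating function whose coefficients count $P$-tableaux. We give a short, self-contained proof of this theorem. A recursion which deletes the smallest letters from a pair of chains shows that the noncommutative elementary functions commute. The tableau formula then follows from Gasharov's exchange of tails, applied to blocks of terms.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Stanley} attached to each graph $G$ a symmetric function $X_G(\bfx)$, which enumerates the proper colorings of $G$ according to the number of times each color is used. The most studied case is that of the incomparability graph $\inc(P)$ of a \threeone-free poset $P$. Here Stanley-Stembridge \cite{SS} conjectured, and Hikita \cite{Hikita} proved, that $X_{\inc(P)}$ is $e$-positive. Its Schur positivity goes back to Haiman \cite{Haiman}, and Gasharov \cite{Gasharov} showed that its Schur coefficients count $P$-tableaux.

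Gasharov's formula remains true when $X_{\inc(P)}$ is broken into smaller pieces. Refinements of this kind were found by Shareshian-Wachs \cite{SW}, Ehrhard \cite{Ehrhard}, and Hwang \cite{Hwang}. Kim-Pylyavskyy \cite{KP} conjectured another, for natural unit interval orders, based on an analog of the Knuth relations. To a $P$-Knuth equivalence graph $\Gamma$ (Definition \ref{d graph}) one attaches the sum of fundamental quasisymmetric functions
\begin{equation}\label{e F Gamma}
F_\Gamma(\bfx)=\sum_{w\in\ver(\Gamma)}Q_{\Des_P(w)}(\bfx).
\end{equation}
When the vertices of $\Gamma$ are all the permutations of $P$, this is $\omega X_{\inc(P)}$ by a result of Chow \cite{Chow}. Blasiak-Eriksson-Pylyavskyy-Siegl proved the conjecture in the following stronger form, which allows all \threeone-free posets and words with repeated letters.

\begin{theorem}[{\cite[Theorem 1.3]{BEPS}}]\label{t main}
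Let $P$ be a finite \threeone-free poset and $\Gamma$ a $P$-Knuth equivalence graph. Then
\[
F_\Gamma(\bfx)=\sum_\lambda\big|\{T\in\SSYT_P(\lambda):\colword(T)\in\ver(\Gamma)\}\big|\;s_\lambda(\bfx),
\]
where $\SSYT_P(\lambda)$ is the set of $P$-tableaux of shape $\lambda$. In particular, $F_\Gamma(\bfx)$ is symmetric and Schur positive.
\end{theorem}

The purpose of this paper is to give a simpler proof. Like \cite{BEPS}, we use the method of noncommutative Schur functions, which was created by Fomin-Greene \cite{FG} from the plactic algebra of Lascoux-Sch\"utzenberger \cite{LS}, extended by Blasiak-Fomin \cite{BF}, and carried over to posets by Hwang \cite{Hwang} and in \cite{BEPS}. The method reduces Theorem \ref{t main} to two identities in the $P$-plactic algebra, and these identities contain all the difficulty. After recalling the reduction (\S\S\ref{s setup}--\ref{s Knuth}), we
\begin{itemize}
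\item show that the $P$-analogs of the elementary symmetric functions commute, using a recursion for a generating function in $x,y$ whose coefficients involve these variables only through $x+y$ and $xy$ (\S\ref{s commute});
\item show that their Jacobi-Trudi determinant is the sum of the column reading words of $P$-tableaux, by cancelling all other terms at their first defect (\S\ref{s tableau}).
\end{itemize}
The only results used without proof are four textbook facts about symmetric functions, which are stated in the proof of Proposition \ref{p Cauchy}.

\subsection{Comparison with earlier arguments}
In \cite[\S5]{BEPS}, commutation is proved by constructing a combinatorial $R$-matrix. Two chains are decomposed into ladders of five possible forms, the ladders are matched by a cyclic parenthesis rule and grouped into lumps, and the lumps are rearranged using four lemmas and their mirror images. In \cite[\S6]{BEPS}, the determinant is generalized to a flagged one with words inserted between its factors. This is evaluated by an induction carrying seven hypotheses, and the resulting diagonal reading words are then converted to column reading words. Our proof needs no ladder decomposition, matching, flags, or diagonal reading words.

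Several of its ingredients are borrowed. Section \ref{s setup} is the standard setup of \cite{FG,BF,Hwang,BEPS}. Expressing commutation through generating functions is familiar for totally ordered alphabets \cite{FG,BFrule}. The choice of a first defect and the exchange of tails in \S\ref{s tableau} are Gasharov's \cite{Gasharov} version of the Lindstr\"om-Gessel-Viennot involution; Hwang \cite{Hwang} uses this type of cancellation modulo a larger ideal. For totally ordered alphabets, the idea of letting commutation of elementary functions stand in for a term-by-term exchange goes back to \cite{FG}. Finally, Lemmas \ref{l poset}, \ref{l slide}(i), and \ref{l heads} are close to Lemmas 6.11, 5.3, and 5.9 of \cite{BEPS}, and we include their short proofs. What is new is the recursion in \S\ref{ss recursion}, together with the observation that Gasharov's argument works block by block in the $P$-plactic algebra.

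\section{Noncommutative Schur functions and Schur expansions}\label{s setup}

This section recalls how Schur coefficients can be read off from a noncommutative determinant. All posets are finite.

\subsection{Elementary, complete, and Schur functions of a poset}
Let $(P,<)$ be a poset. We write $a\sim b$ when $a$ and $b$ are incomparable or equal, so that $a\not>b$ means $a<b$ or $a\sim b$. Set $P_{>a}=\{b\in P:b>a\}$.

Let $\U_P$ be the free associative ring on the set $P$; its monomials are the words in the alphabet $P$. The \emph{content} of a word is its multiset of letters, and the \emph{descent set} of $w=w_1\cdots w_n$ is $\Des_P(w)=\{i:w_i>w_{i+1}\}$. A \emph{column} is a word, possibly empty, with $w_1>w_2>\cdots>w_n$.

\begin{definition}
For $S\subset P$, let $\bfe_k(S)\in\U_P$ be the sum of the columns of length $k$ with letters in $S$, and put $\bfe_k=\bfe_k(P)$. Let $\bfh_k$ be the sum of the words of length $k$ with no descents. These elements equal $1$ for $k=0$ and $0$ for $k<0$. For a partition $\lambda$ with conjugate $\lambda'$ and with $\lambda_1=m$, set
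\begin{equation}\label{e J}
\J_\lambda=\sum_{\pi\in\mathcal{S}_m}\sgn(\pi)\;\bfe_{\lambda'_{\pi(1)}-\pi(1)+1}\,\bfe_{\lambda'_{\pi(2)}-\pi(2)+2}\cdots\bfe_{\lambda'_{\pi(m)}-\pi(m)+m}.
\end{equation}
\end{definition}

\subsection{Descents and the Cauchy identity}
For a word $w$ of length $n$, Gessel's \cite{Gessel} fundamental quasisymmetric function $Q_{\Des_P(w)}(\bfx)$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ such that $i_j<i_{j+1}$ for $j\in\Des_P(w)$. For a finite set $W$ of words and $f\in\U_P$, let $\langle f,W\rangle$ be the sum of the coefficients in $f$ of the words of $W$.

\begin{proposition}[{\cite{FG,BF,Hwang,BEPS}}]\label{p Cauchy}
Suppose that the $\bfe_k$ commute modulo a two-sided ideal $I\subset\U_P$, and that $\langle f,W\rangle=0$ for all $f\in I$. Then
\[
\sum_{w\in W}Q_{\Des_P(w)}(\bfx)=\sum_\lambda\langle\J_\lambda,W\rangle\,s_\lambda(\bfx).
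\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of symmetric functions in a second set of variables. We use the following facts \cite[Ch.~I, \S\S2--4]{Macdonald}: $\Lambda$ is the polynomial ring $\ZZ[e_1,e_2,\dots]$; $\sum_i(-1)^ih_{n-i}e_i=0$ for $n>0$; $s_\lambda=\det(e_{\lambda'_i-i+j})$; and
\begin{equation}\label{e Cauchy}
\sum_\alpha\bfx^\alpha\,h_{\alpha_1}h_{\alpha_2}\cdots=\sum_\lambda s_\lambda(\bfx)\,s_\lambda,
\end{equation}
where $\alpha$ runs over weak compositions.

There is thus a ring homomorphism $\psi\colon\Lambda\to\U_P/I$ with $\psi(e_k)=\bfe_k$, and it sends $s_\lambda$ to $\J_\lambda$. For $n>0$ we have $\sum_i(-1)^i\bfh_{n-i}\bfe_i=0$. Indeed, a word occurring in this sum has descent set $\{t,t+1,\dots,n-1\}$ for some $1\le t\le n$, and it occurs exactly for $i=n-t$ and $i=n-t+1$. Hence $\psi(h_n)=\bfh_n$ by induction on $n$.

Now apply $\psi$ and then $\langle\cdot,W\rangle$ to \eqref{e Cauchy}. The coefficient of $\bfx^\alpha$ on the left becomes the number of $w\in W$ which can be cut into descent-free factors of lengths $\alpha_1,\alpha_2,\dots$. This is also the coefficient of $\bfx^\alpha$ in $\sum_{w\in W}Q_{\Des_P(w)}(\bfx)$.
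\end{proof}

\section{$P$-Knuth equivalence and $P$-tableaux}\label{s Knuth}

We next state the two identities and deduce Theorem \ref{t main} from them. From now on $P$ is \emph{\threeone-free}: no element is incomparable to all members of a three-element chain.

\subsection{The $P$-Knuth relations}

\begin{definition}[{\cite{KP,BEPS}}]\label{d graph}
The \emph{$P$-Knuth relations} are
\begin{align}
bac&\equiv bca &&(a<b,\ \ a<c,\ \ b\not>c),\tag{K1}\label{K1}\\
acb&\equiv cab &&(a<c,\ \ b<c,\ \ a\not>b),\tag{K2}\label{K2}\\
bca&\equiv cab &&(a<c,\ \ a\sim b,\ \ b\sim c).\tag{K3}\label{K3}
\end{align}
Join two words of length $n$ by an edge when one is obtained from the other by applying one of these relations to three consecutive letters. Any union of connected components of the resulting graph is called a \emph{$P$-Knuth equivalence graph}.

Let $\Iplac\subset\U_P$ be the two-sided ideal generated by the differences of the two sides of \eqref{K1}--\eqref{K3}. We write $\equiv$ for congruence modulo $\Iplac$. The quotient $\U_P/\Iplac$ is the \emph{$P$-plactic algebra}; it is graded by content.
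\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{BEPS}}]\label{t commute}
For all $S\subset P$ and all $k,\ell$,
\[
\bfe_k(S)\,\bfe_\ell(S)\equiv\bfe_\ell(S)\,\bfe_k(S).
\]
\end{theorem}

We prove this in Section \ref{s commute}.

\subsection{The tableau formula}

\begin{definition}
A \emph{$P$-tableau} of shape $\lambda$ is a filling $T$ of the Young diagram of $\lambda$, in English notation, by elements of $P$ such that $T(r,j)<T(r+1,j)$ and $T(r,j)\not>T(r,j+1)$ whenever these entries exist. Reading column $j$ from bottom to top gives a word $C_j$, and we set $\colword(T)=C_1C_2\cdots C_{\lambda_1}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.9]{BEPS}}]\label{t tableau}
For every partition $\lambda$,
\[
\J_\lambda\equiv\sum_{T\in\SSYT_P(\lambda)}\colword(T).
\]
\end{theorem}

We prove this in Section \ref{s tableau}.

\begin{proof}[Proof of Theorem \ref{t main}]
The ideal $\Iplac$ is spanned by the differences $w-w'$ of words joined by an edge, so $\langle\cdot,\ver(\Gamma)\rangle$ vanishes on it. By Theorem \ref{t commute}, Proposition \ref{p Cauchy} applies with $I=\Iplac$ and $W=\ver(\Gamma)$. By Theorem \ref{t tableau}, the coefficient $\langle\J_\lambda,W\rangle$ counts the $T\in\SSYT_P(\lambda)$ with $\colword(T)\in W$.
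\end{proof}

\section{Commutation of the $\bfe_k(S)$}\label{s commute}

After three short lemmas, we prove Theorem \ref{t commute} by induction on content.

\subsection{Moving a letter through a column}
The hypothesis on $P$ enters only through the following lemma.

\begin{lemma}\label{l poset}
If $b<c<d$ and $a\not>b$, then $a<d$.
\end{lemma}

\begin{proof}
Some $z\in\{b,c,d\}$ satisfies $a\le z$ or $a>z$. The latter would give $a>b$, so $a\le z\le d$. Also $a\ne d$, because $d>b$.
\end{proof}

\begin{lemma}\label{l slide}
Let $a,b$ be letters with $a\not>b$, and let $Xb$ be a column.
\begin{itemize}
\item[(i)] If $Xa$ is a column, then $aXb\equiv Xab$.
\item[(ii)] If $Xa$ is not a column, then $aXb\equiv Xba$.
\end{itemize}
\end{lemma}

\begin{proof}
Use induction on the length of $X$. There is nothing to prove if $X$ is empty, so let $X=Yc$. Then $a\not>c$, and $Ya$ is a column by Lemma \ref{l poset}. Thus $aYc\equiv Yac$ by the inductive hypothesis (i), and so $aXb\equiv Yacb$. In case (i) we have $a<c$, and $acb\equiv cab$ by \eqref{K2}. In case (ii) we have $a\not<c$, hence $a\sim b$ and $a\sim c$, and $acb\equiv cba$ by \eqref{K3}.
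\end{proof}

Let $x,y$ be central variables, and put $E_S(x)=\sum_kx^k\,\bfe_k(S)$.

\begin{lemma}\label{l min}
For $a\in P$ and $S=P_{>a}$,
\[
a\,E_S(y)\equiv E_S(y)\Big(a+y\sum_{b\in S}(ab-ba)\Big).
\]
\end{lemma}

\begin{proof}
For $k\ge1$, Lemma \ref{l slide}(i) gives $a\,\bfe_k(S)-\bfe_k(S)\,a\equiv\sum X(ab-ba)$, summed over the columns $Xb$ of length $k$ in $S$. If $X$ is a column in $S$ and $b\in S$, but $Xb$ is not a column, then $X$ ends in a letter $c\not>b$. In that case $cab\equiv cba$ by \eqref{K1}, so $X(ab-ba)\equiv0$. We may therefore let $X$ and $b$ vary independently, and the sum becomes $\bfe_{k-1}(S)\sum_{b\in S}(ab-ba)$.
\end{proof}

\subsection{Proof of Theorem \ref{t commute}}\label{ss recursion}
Let $\beta$ be a multiset of elements of $P$. A \emph{splitting} of $\beta$ is an ordered pair of columns $(A,B)$ such that $AB$ has content $\beta$. Set
\[
Z_\beta=\sum_{(A,B)}x^{|A|}y^{|B|}\,AB,
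\]
summed over the splittings of $\beta$. Then $E_S(x)E_S(y)$ is the sum of the $Z_\beta$ over all multisets $\beta$ of elements of $S$. So it is enough to show that, modulo $\Iplac$, \emph{each $Z_\beta$ is symmetric in $x$ and $y$}.

We use induction on $|\beta|$, and may assume that $\beta$ is nonempty and has a splitting. Letters are counted with multiplicity. In any splitting, a minimal letter of $\beta$ is the last letter of its column. Hence $\beta$ has one or two minimal letters.

\medskip
\textbf{Case 1: $\beta$ has one minimal letter $a$.}
All other letters lie in $S=P_{>a}$, and $a$ ends one of the two columns. Hence $Z_\beta$ is the part of content $\beta$ of
\[
x\,E_S(x)\,a\,E_S(y)+y\,E_S(x)E_S(y)\,a\;\equiv\;E_S(x)E_S(y)\Big((x+y)\,a+xy\sum_{b\in S}(ab-ba)\Big),
\]
where the congruence is Lemma \ref{l min}. That is,
\begin{equation}\label{e rec1}
Z_\beta\equiv(x+y)\,Z_{\beta-a}\,a+xy\sum_bZ_{\beta-a-b}\,(ab-ba),
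\end{equation}
with $b$ running over the distinct letters of $\beta-a$.

\medskip
\textbf{Case 2: $\beta$ has two minimal letters $a\sim b$.}
Put $\gamma=\beta-a-b$. Each splitting of $\beta$ has the form $(Aa,Bb)$ or $(Ab,Ba)$ for a splitting $(A,B)$ of $\gamma$, and interchanging the two columns takes one form to the other. Consider any splitting $(Aa,Bb)$. A letter of $\gamma$ which is not greater than $b$ must lie in $A$, and by Lemma \ref{l poset} it can only be the last letter of $A$. So $\gamma$ has at most one letter $c\not>b$, and this letter satisfies $c>a$. Likewise $\gamma$ has at most one letter $d\not>a$, and $d>b$.

\smallskip
\emph{(a) Neither $c$ nor $d$ exists.}
For every splitting $(A,B)$ of $\gamma$, both $(Aa,Bb)$ and $(Ab,Ba)$ are splittings of $\beta$, and they coincide exactly when $a=b$. By Lemma \ref{l slide}(i), their words are congruent to $ABab$ and $ABba$. Thus
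\begin{equation}\label{e rec2}
Z_\beta\equiv xy\,Z_\gamma\,(ab+ba)\ \text{ if }a\ne b,\qquad Z_\beta\equiv xy\,Z_\gamma\,aa\ \text{ if }a=b.
\end{equation}

\smallskip
\emph{(b) Exactly one of them exists, say $c$.}
Every splitting $(A,B)$ of $\gamma$ extends to exactly one splitting of $\beta$, namely by appending $a$ to the column containing $c$ and $b$ to the other. If $c$ lies in $A$, the resulting word is $AaBb\equiv ABab$ by Lemma \ref{l slide}(i). If $c$ lies in $B$, then $Bb$ is not a column, and the word is $AbBa\equiv ABab$ by Lemma \ref{l slide}(ii). Thus
\begin{equation}\label{e rec3}
Z_\beta\equiv xy\,Z_\gamma\,ab.
\end{equation}

\smallskip
\emph{(c) Both exist.}
Put $\delta=\gamma-c-d$. By the above, each splitting of $\beta$ has the form $(Aca,Bdb)$ or $(Adb,Bca)$ for a splitting $(A,B)$ of $\delta$. A letter $z$ of $\delta$ therefore satisfies $a<c<z$ or $b<d<z$. Since $d\not>a$ and $c\not>b$, Lemma \ref{l poset} shows that $z$ is greater than both $c$ and $d$. So every splitting of $\delta$ extends in both ways. Moreover $c\not>d$, since $d>b$ and $c\not>b$. Parts (ii) and (i) of Lemma \ref{l slide} now give
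\[
Ac\,a\,Bd\,b\equiv A\,c\,Bd\,ba\equiv AB\,cdba.
\]
Symmetrically, $AdbBca\equiv AB\,dcab$. Thus
\begin{equation}\label{e rec4}
Z_\beta\equiv(xy)^2\,Z_\delta\,(cdba+dcab).
\end{equation}

\medskip
The right sides of \eqref{e rec1}--\eqref{e rec4} are symmetric in $x$ and $y$ by induction. \qed

\begin{example}
Let $P=\PP_2$ be the poset on $\{1,\dots,5\}$ in which $i$ is less than $j$ when $j-i\ge2$. The multiset $\{1,2,3,4,5\}$ has the two splittings $(531,42)$ and $(42,531)$. Applying \eqref{e rec3} twice and then \eqref{e rec1},
\[
Z_{\{1,2,3,4,5\}}\equiv xy\,Z_{\{3,4,5\}}\,\mathsf{12}\equiv(xy)^2\,Z_{\{5\}}\,\mathsf{3412}\equiv(xy)^2(x+y)\,\mathsf{53412}.
\]
Hence $\mathsf{53142}\equiv\mathsf{53412}\equiv\mathsf{42531}$. In the language of \cite{BEPS}, the recursion has carried out a ladder swap by shortening the ladder two letters at a time.
\end{example}

\section{Proof of Theorem \ref{t tableau}}\label{s tableau}

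We will cut two adjacent columns into heads and tails. The next lemma brings the two tails together, so that Theorem \ref{t commute} can be applied to them.

\begin{lemma}\label{l heads}
Let $r\ge1$, and let $A=a_{r-1}\cdots a_1$ and $B=b_r\cdots b_1$ be columns with $a_i\not>b_i$ for all $i<r$. If $Y$ is a column in $P_{>b_r}$, then $YA$ is a column and $AYB\equiv YAB$.
\end{lemma}

\begin{proof}
For $i<r$ we have $a_i\not>b_{i+1}$, and by Lemma \ref{l poset} every element greater than $b_{i+1}$ is greater than $a_i$. In particular $YA$ is a column. In the word $AYB$, Lemma \ref{l slide}(i) lets us move $a_1$ to the right until it stands just before $b_2$, then $a_2$ until it stands just before $b_3$, and so on. This gives
\[
AYB\equiv Y\,(a_{r-1}b_r)\cdots(a_1b_2)\,b_1.
\]
The same congruence with $Y$ empty shows that the right side is congruent to $YAB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t tableau}]
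Let $m=\lambda_1$. An \emph{array} is a tuple $T=(\pi;C_1,\dots,C_m)$, where $\pi\in\mathcal{S}_m$ and $C_j$ is a column of length $\lambda'_{\pi(j)}-\pi(j)+j$. By \eqref{e J}, $\J_\lambda$ is the sum of $\sgn(\pi)\,C_1\cdots C_m$ over all arrays.

Write $T(r,j)$ for the $r$-th smallest letter of $C_j$, regarded as the entry in row $r$ and column $j$. A \emph{defect} of $T$ is a pair $(r,j)$ with $1\le j<m$ such that $T(r,j+1)$ exists, while $T(r,j)$ either does not exist or is greater than $T(r,j+1)$. If $T$ has no defect, then its column lengths weakly decrease. Then $\lambda'_{\pi(j)}-\pi(j)$ strictly decreases with $j$, and so $\pi$ is the identity. The arrays without defects are therefore exactly the $P$-tableaux of shape $\lambda$, each with sign $+1$. It remains to cancel the other arrays.

The \emph{first defect} of such an array is the defect $(r,j)$ with $r$ smallest and, for this $r$, with $j$ largest. As there are no defects in rows $1,\dots,r-1$, we can write
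\[
C_j=XA,\qquad C_{j+1}=YB,\qquad A=a_{r-1}\cdots a_1,\qquad B=b_r\cdots b_1,
\]
with $a_i\not>b_i$ for $i<r$. The \emph{tails} $X$ and $Y$ are columns in $S=P_{>b_r}$; for $X$, this is because $(r,j)$ is a defect. Let $p=|X|$ and $q=|Y|$. Put two arrays in the same \emph{block} if they have the same permutation and the same first defect, and differ only in their tails.

Replace $X,Y$ by any columns $X',Y'$ in $S$. Then $Y'B$ is a column, and so is $X'A$ by Lemma \ref{l heads}. The pair $(r,j)$ is still a defect. It is still the first one, because nothing has changed in rows $1,\dots,r-1$, or in row $r$ to the right of column $j$. Thus the block of $T$ is obtained by letting $(X',Y')$ run over all pairs of columns in $S$ of lengths $(p,q)$. Since $X'AY'B\equiv X'Y'AB$ by Lemma \ref{l heads}, its contribution to $\J_\lambda$ is congruent to
\begin{equation}\label{e block}
\sgn(\pi)\;C_1\cdots C_{j-1}\;\bfe_p(S)\,\bfe_q(S)\;AB\;C_{j+2}\cdots C_m.
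\end{equation}

If $(X',Y')$ runs instead over the pairs of lengths $(q,p)$, then columns $j$ and $j+1$ have lengths $|C_{j+1}|-1$ and $|C_j|+1$. These are the lengths prescribed by the permutation obtained from $\pi$ by interchanging $\pi(j)$ and $\pi(j+1)$. We thus obtain a second block, of the opposite sign, and the same construction leads from it back to the first. Its contribution is \eqref{e block} with the sign reversed and with $p,q$ interchanged. By Theorem \ref{t commute}, the two contributions cancel.
\end{proof}

\begin{example}
Let $P$ be the chain $1<2<3<4$ and $\lambda=(2,2)$. Consider the two blocks with first defect $(1,1)$ and $b_1=1$. Their terms of content $\{1,2,3,4\}$ are
\[
\mathsf{43}\cdot\mathsf{21}+\mathsf{42}\cdot\mathsf{31}+\mathsf{32}\cdot\mathsf{41}
\qquad\text{and}\qquad
-\,\mathsf{2}\cdot\mathsf{431}-\mathsf{3}\cdot\mathsf{421}-\mathsf{4}\cdot\mathsf{321}.
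\]
Exchanging the tails of a single array pairs $\mathsf{43}\cdot\mathsf{21}$ with $\mathsf{2}\cdot\mathsf{431}$, and these words are not congruent. The two sums cancel nevertheless, since $\mathsf{4231}\equiv\mathsf{2431}$ and $\mathsf{3241}\equiv\mathsf{3421}$.
\end{example}

\begin{remark}
Lemma \ref{l slide}(i), and hence Lemma \ref{l heads}, uses only \eqref{K2}. The proof above therefore gives the formula of Theorem \ref{t tableau} in every quotient of $\U_P$ in which \eqref{K2} holds and, for each $b\in P$, the elements $\bfe_k(P_{>b})$ commute with one another.
\end{remark}

\end{document}
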